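\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\V{\mathbb{V}}
\def\DD{\mathbb{D}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Lam{\Lambda}
\def\ra{\rightarrow}
\def\ov{\overline}
\def\wh{\widehat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

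\title[Cell decomposition of unitary Rapoport-Zink spaces]{Cell decomposition of unitary group Rapoport-Zink spaces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the basic unramified unitary Rapoport-Zink space of signature $(1,n-1)$. Shen's cell decomposition theorem asserts that a certain domain $\D\subset\M$ is relatively compact, and that its translates under Hecke correspondences and $J_b(\Q_p)$ form a locally finite covering of $\M$. We give a short local proof of the relative compactness and of the covering, based on Grothendieck-Messing theory and the pigeonhole principle. The local finiteness is true for $n\leq2$, but false for $n\geq3$ whatever domain is used. We determine the exact locus where it holds, prove that finitely many cells suffice to cover any compact set, and shrink the cells to a covering which is locally finite everywhere.
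\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Rapoport-Zink spaces \cite{RZ} are not compact, and in order to study their cohomology one would like to build them from the translates of one small piece. The first such piece was the fundamental domain of Gross and Hopkins in the Lubin-Tate space \cite{GH}. Fargues identified it with the locus where the $p$-divisible group is semi-stable for his Harder-Narasimhan theory \cite{F1}. He then proved that the Hecke translates of the semi-stable locus cover the Rapoport-Zink space of any $p$-divisible group which is simple up to isogeny \cite{F2}. The unitary case, where the group of self quasi-isogenies is in general no longer compact modulo center, was taken up by Shen \cite{Sh}.

Let $p>2$, and let $\M=\coprod_{in\ \mathrm{even}}\M^i$ be the Berkovich generic fiber of the basic Rapoport-Zink space of signature $(1,n-1)$ for the unramified unitary similitude group $G$ over $\Q_p$. Let $J=J_b(\Q_p)$ be the group of self quasi-isogenies of the framing object, and $J^{der}=J_b^{der}(\Q_p)$. Fix an irreducible component $\M_\Lam$ of the reduced special fiber $\M^0_{red}$, and let $sp$ be the specialization map. The domains of \cite[Definitions 6.1 and 8.1]{Sh} are
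\[\C=\{x\in\M\mid H_x/E\text{ is semi-stable for some finite flat }E\subset H_x[p]\},\]
\[\D=\C\cap sp^{-1}(\M_\Lam),\]
where $E$ may be defined over an extension of $\mathcal H(x)$. The \emph{cells} are the sets $T.g\D$, for $T\in G(\Z_p)\backslash G(\Q_p)/G(\Z_p)$ and $g\in J^{der}/\Stab(\Lam)$. For even $n$, Shen adds the sets $T.g_1g\D$, where $g_1\in J$ carries $\M^0$ to $\M^1$. His main theorem \cite[Theorems 1.2 and 10.8]{Sh} says that $\C$ is a closed analytic domain containing the semi-stable locus $\M^{ss}$, that $\D$ is relatively compact, and that these sets form a locally finite covering of $\M$.

This cannot be proved as it stands: \emph{for $n\geq3$ the local finiteness is false, and no other choice of $\C$ restores it} (Proposition \ref{counter}). We prove all the other assertions, for Shen's own $\C$, and we prove the local finiteness wherever it is true. To state the result, let $\ov Y$ be the canonical lifting of signature $(0,1)$. Let $\M^{ani}$ be the set of $x\in\M$ such that the hermitian space $\V_x=\Hom_{\Z_{p^2}}(\ov Y,H_x)\otimes\Q$, formed at a geometric point, is anisotropic (possibly zero).

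\begin{theorem}\label{main}
\begin{enumerate}
\item The set $\C$ is a closed analytic domain of $\M$ containing $\M^{ss}$, and $\D$ is relatively compact.
\item For $n$ of either parity,
\[\M=\bigcup_{\substack{T\in G(\Z_p)\backslash G(\Q_p)/G(\Z_p)\\ g\in J^{der}/\Stab(\Lam)}}T.g\D,\]
and every compact subset of $\M$ is contained in a finite union of cells.
\item This covering, with or without the sets $T.g_1g\D$, is locally finite on $\M^{ani}$, which is open and dense. Every point outside $\M^{ani}$ lies in infinitely many cells. We have $\M^{ani}=\M$ if and only if $n\leq2$.
\end{enumerate}
\end{theorem}

A locally finite covering of the whole space, with the same index set, is obtained by shrinking the cells.

\begin{corollary}\label{shrink}
There are $\Stab(\Lam)$-stable, relatively open subsets $\D_T\subset T.\D$, with $\D_1=\D$, such that $\M=\bigcup_{T,g}g\D_T$ is a locally finite covering.
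\end{corollary}

Let us compare with the existing arguments. In \cite{Sh}, rigid points are covered by means of Fargues's descent algorithm and his inequality between the Harder-Narasimhan and Newton polygons. Compactness comes from the uniformization of a Shimura variety. The passage from rigid points to all points rests on the local finiteness, and so has to be replaced. Mieda has already pointed out, in the introduction of \cite{Mi}, that the proof in \cite{Sh} seems to have a gap. We have not seen the remark in which he gives the details, and we claim no priority for the counterexample. Mieda \cite{Mi} and Shram \cite{Shr} prove that the period domain is covered by the $J$-translates of a compact set exactly when it equals the weakly admissible locus; related work of Sugeno is announced in \cite{Mi}. To apply this to $\M$ one needs that equality, which is a case of \cite[Theorem 6.1]{CFS}, proved with $G$-bundles on the Fargues-Fontaine curve. The conclusion then concerns some compact set, rather than $\D$ or $\M^{ss}$.

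Our proof uses no period rings, no description of the image of the period map, no Shimura variety and no descent algorithm, and it treats all points at once. It studies the numbers
\[h_m(x)=\max_{E\subset H_x[p^m]}\Big(\deg E-\tfrac12\hgt E\Big).\]
They form a concave nondecreasing sequence, and $\C=\{h_2=h_1\}$. The covering amounts to the statement that this sequence is eventually constant. We show that it is bounded (Proposition \ref{bounded}), and that its late terms lie in boundedly many classes modulo $\frac12\Z$ (Propositions \ref{compact} and \ref{discrete}). The second fact is our substitute for discreteness of the valuation, and is the main new point.

Several ideas are borrowed. The degree, its continuity in families, and the idea of controlling it by the Hodge-Tate map are due to Fargues \cite{F1,F2}. Concavity of supermodular functions on buildings is a familiar theme, see \cite{Co,Hi}. Lemma \ref{fold} is a lattice form of the modification in \cite[Section 5]{Sh}. That compactness should come from the Hodge-Newton filtration is Shen's idea, and the first step of Proposition \ref{compact} reproves an easy case of that filtration \cite{MV,Sh2,Ho}. The space $\V$ and its parity come from Kudla-Rapoport \cite{KR}. The locus $\M^{ani}$ corresponds to the stable points of projective space, considered in \cite{Vo} for $n=3$ and in \cite{Mi} in general.

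Section 2 fixes notation, and Section 3 contains the formal properties of the $h_m$. Part (1) of the theorem is proved in Section 4, and part (2) and the corollary in Sections 5 and 6. Section 7 contains the counterexample and part (3). We do not discuss the trace formula of \cite[Section 11]{Sh}, whose proof also uses the local finiteness.

\section{The Rapoport-Zink space $\M$ and its group actions}

Put $W=W(\ov\F_p)$. The letter $C$ denotes a complete algebraically closed extension of $W_\Q$, with real valuation $v$, where $v(p)=1$ and $|\cdot|=p^{-v}$. A module over $\Z_{p^2}\otimes_{\Z_p}W$ is the sum of two components, indexed by $0$ and $1$.

We use Grothendieck-Messing theory \cite[Chapter V, Theorem 1.6]{Me} in the following form. Let $R\ra R_0$ be a surjection of rings in which $p$ is nilpotent, with nilpotent divided powers on its kernel. For a $p$-divisible group $H$ over $R$ there is an exact sequence
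\[0\ra\Fil(H)=\omega_{H^D}\ra\DD(H)\ra\Lie(H)\ra0,\]
in which $\DD(H)$ is a covariant functor of $H_{R_0}$. Liftings of $H_{R_0}$ correspond to the direct summands of $\DD(H)$ lifting $\Fil(H_{R_0})$. A homomorphism over $R_0$ lifts, necessarily uniquely, if and only if it respects these summands. As $p>2$, this applies in the limit to $O_C\ra O_C/p$.

Let $Y$ over $W$ be the Lubin-Tate group of $\Z_{p^2}$ with a principal polarization; it has signature $(1,0)$. Let $\ov Y$ be the same group with the conjugate action. As framing object $\mathbf H$ we take the special fiber of $Y\times\ov Y^{n-1}$. The formal scheme $\wh\M$, locally formally of finite type over $W$, classifies quadruples $(H,\iota,\lambda,\rho)$ \cite{RZ,VW}. Here $H$ is a $p$-divisible group of height $2n$, and $\iota$ is an action of $\Z_{p^2}$ for which $\Lie_0$ and $\Lie_1$ have ranks $1$ and $n-1$. The principal polarization $\lambda$ induces the conjugation on $\Z_{p^2}$. Finally $\rho:\mathbf H\ra H$ is a $\Z_{p^2}$-linear quasi-isogeny modulo $p$, respecting the polarizations up to a scalar. It has height $in$ on $\M^i$. Note that $\Fil_1$ has rank one and is dual to $\Lie_0$ through $\lambda$.

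An element $g\in J$ replaces $\rho$ by $\rho g^{-1}$. From \cite{VW} we need only that the irreducible components of $\M_{red}$ are projective, and that $J^{der}$ permutes those of $\M^0_{red}$ transitively, with compact open stabilizers. Hence
\begin{equation}\label{C0}
\C^0:=\C\cap\M^0=\bigcup_{g\in J^{der}/\Stab(\Lam)}g\D.
\end{equation}

For a $p$-divisible group $H$ over $O_C$, put $L_0=T_pH$ and $V=V_pH$. Each $\Z_p$-lattice $L\subset V$ defines a quasi-isogeny $\phi_L:H\ra H_L$ which identifies $L$ with $T_pH_L$. If $H$ comes from $x\in\M(C)$, then $V$ is a hermitian space over $\Q_{p^2}$ in which $L_0=L_0^\vee$. A $\Z_{p^2}$-lattice $L$ homothetic to its dual $L^\vee$ then gives a point $x_L=(H_L,\phi_L\rho)$ of $\M(C)$.

The double cosets $T$ correspond to sequences of integers $a_1\geq\dots\geq a_n$ with $a_i+a_{n+1-i}$ constant, and $T.x$ consists of the $x_L$ for which $L$ has elementary divisors $p^{a_i}$ relative to $L_0$. Put $|T|=\max|a_i|$. These correspondences are finite \'etale, so they preserve compact sets and closed sets. They commute with $J$, and $y\in T.x$ is equivalent to $x\in T^{-1}.y$. Since $T.\M^i\subset\M^{i-a_1-a_n}$, each $\M^i$ is carried into $\M^0$ by some $T$.

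Let $U=\Spf A$ be an affine open of $\wh\M$, and let $I=(t_1,\dots,t_k)$ be its largest ideal of definition. The ring $A$ is noetherian. The universal triple $(H,\iota,\lambda)$ extends to $\Spec A$, because each $H[p^m]$ is finite locally free. Let $X_A$ be the space of multiplicative seminorms on $A$ which are bounded by $1$ and satisfy $|p|=p^{-1}$. It is compact for pointwise convergence. The tube $sp^{-1}(U)$, which is closed in $\M$, is the subset $\{\max|t_i|<1\}$ of $X_A$. It is the increasing union of the affinoids $X_A(r)=\{\max|t_i|\leq r\}$, for $r<1$ in $p^\Q$ \cite[Section 1]{Be}.

By a \emph{pair} we mean $y=(H,\rho)$, where $H$ is a $p$-divisible group over $O_C$ and $\rho:\mathbf H\ra H$ is a quasi-isogeny over $O_C/p$. No additional structure is required. Put $\mathbf D=\DD(Y\times\ov Y^{n-1})\otimes_WO_C$. Pulling back $\DD(H)$ and $\Fil(H)_C$ by $\rho$, we get a lattice $D_y\subset\mathbf D_C$ and an $n$-dimensional subspace $\Fil_y\subset\mathbf D_C$. We call $y$ \emph{$N$-bounded} if $p^N\rho$ and $p^N\rho^{-1}$ are isogenies. In that case $p^N\mathbf D\subset D_y\subset p^{-N}\mathbf D$.

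\begin{lemma}\label{basic}
\begin{enumerate}
\item If $y=(H,\rho)$ and $y'$ are $N$-bounded and $\Fil_y=\Fil_{y'}$, then $y'\simeq(H_L,\phi_L\rho)$ for a unique lattice $L$, and $p^{2N}L_0\subset L\subset p^{-2N}L_0$.
\item A compact set $Z\subset\M$ meets the tubes of only finitely many irreducible components. There is an $N$ such that all its $C$-points, for all $C$, are $N$-bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The isogenies $p^{2N}\rho'\rho^{-1}$ and $p^{2N}\rho\rho'^{-1}$ respect $\Fil$, so they lift uniquely to $O_C$.

(2) The tubes of the irreducible components are open, so finitely many of them cover $Z$. Thus $sp(Z)$ lies in a finite union of affine opens, which gives the first claim. It follows that $Z$ lies in finitely many affinoids $X_A(r)$. If $r^e\leq p^{-1}$, then for each $C$-point of $X_A(r)$ the map $A\ra O_C/p$ factors through $A/(p,I^e)$. Over this ring a single power of $p$ makes $\rho$ and $\rho^{-1}$ isogenies.
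\end{proof}

\section{Degrees of finite flat subgroups and self-dual lattices}

For a finite flat commutative group $E$ of $p$-power order over $O_C$, write $\omega_E=\bigoplus O_C/c_i$ and put $\deg E=\sum v(c_i)$. We recall three facts from \cite[Sections 2 and 3]{F1}:
\begin{itemize}
\item $\deg E+\deg E^D=\hgt E$;
\item if $E\ra E'$ is an isomorphism on generic fibers, then $\deg E\leq\deg E'$;
\item the discriminant of the algebra of $E$ has valuation $p^{\hgt E}\deg E$.
\end{itemize}
For a quasi-isogeny $\phi$, we write $v(\phi|\Lie)$ for the valuation of its determinant on Lie algebras, computed in integral bases. We use the same notation for $\Fil$ and for the components. If $\phi$ is an isogeny with kernel $E$, then $v(\phi|\Lie)=\deg E$ and $v(\phi|\Fil)=\deg E^D$.

Let $H$ be any $p$-divisible group over $O_C$ of dimension $n$ and height $2n$. It is semi-stable if $\deg E\leq\frac12\hgt E$ for all finite flat $E\subset H$. For a lattice $L\subset V$ put
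\begin{equation}\label{deff}
f(L)=v(\phi_L|\Lie)-\tfrac12\hgt\phi_L=\tfrac12\hgt\phi_L-v(\phi_L|\Fil).
\end{equation}
Then $f(pL)=f(L)$. For $L\subset L'$ we have $f(L')-f(L)=\deg E-\frac12\hgt E$, where $E=\ker(H_L\ra H_{L'})$. So $H_L$ is semi-stable if and only if $L$ maximizes $f$. For arbitrary $L$ and $L'$, the natural map from $\ker(H_{L\cap L'}\ra H_L)$ to $\ker(H_{L'}\ra H_{L+L'})$ is an isomorphism on generic fibers. Hence
\begin{equation}\label{super}
f(L)+f(L')\leq f(L\cap L')+f(L+L').
\end{equation}
Put
\[h_m=\max\{f(L)\mid L_0\subset L\subset p^{-m}L_0\},\qquad\delta=h_2-h_1.\]

\begin{lemma}\label{concave}
The sequence $(h_m)_{m\geq0}$ is nondecreasing and concave, with supremum $\sup f$. In particular $\delta=0$ if and only if $h_1=\sup f$, and $\C=\{x\in\M\mid\delta(x)=0\}$.
\end{lemma}
\begin{proof}
Only the concavity needs proof. Let $L$ realize $h_{m+1}$ and let $L'$ realize $h_{m-1}$. Both $L\cap p^{-1}L'$ and $pL+L'$ lie between $L_0$ and $p^{-m}L_0$. So (\ref{super}), applied to $L$ and $p^{-1}L'$, gives $h_{m+1}+h_{m-1}\leq2h_m$.
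\end{proof}

Now let $H$ come from $x\in\M^0(C)$. Then $f$ is invariant under $\Z_{p^2}^\times$. Since $\phi_{L^\vee}=(\phi_L^D)^{-1}\lambda$, the two expressions in (\ref{deff}) show that $f(L^\vee)=f(L)$. A \emph{self-dual lattice} will mean a $\Z_{p^2}$-lattice $S$ with $S=S^\vee$; then $x_S\in\M^0(C)$.

\begin{lemma}\label{fold}
For every $\Z_{p^2}$-lattice $L$ there are a self-dual lattice $S$ and a $\Z_{p^2}$-lattice $L'$ such that
\[L\cap L^\vee\subset S\subset L'\subset L+L^\vee,\qquad pL'\subset S,\qquad f(L')\geq f(L).\]
\end{lemma}
\begin{proof}
For any $\Z_{p^2}$-lattice $M$, the lattices $M\cap M^\vee$ and $M+M^\vee$ are dual to each other. Up to homothety, so are $M\cap pM^\vee$ and $M+pM^\vee$. By (\ref{super}), neither of the operations
\[M\mapsto M\cap M^\vee,\qquad M\mapsto M+pM^\vee\]
decreases $f$. If $M\subset M^\vee$, the second operation followed by the first gives $(M+pM^\vee)\cap p^{-1}M$. This lattice is again contained in its dual, and it strictly contains $M$ unless $pM^\vee\subset M$. Starting from $L\cap L^\vee$, we therefore reach a lattice $M\supset L\cap L^\vee$ with $pM^\vee\subset M\subset M^\vee$ and $f(M)\geq f(L)$.

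The nondegenerate hermitian $\F_{p^2}$-space $M^\vee/M$ has even dimension, because $V$ contains a self-dual lattice. So it has a totally isotropic subspace $S/M$ of half its dimension. Take $L'=M^\vee$.
\end{proof}

\begin{proposition}\label{chain}
For each $m\geq0$ there are a self-dual lattice $S_m$ and a $\Z_{p^2}$-lattice $L_m$, with $p^mL_0\subset S_m\subset L_m\subset p^{-m}L_0$ and $pL_m\subset S_m$, such that
\[f(L_m)=h_{2m}(x),\qquad\delta(x_{S_m})\leq h_{2m+2}(x)-h_{2m}(x).\]
\end{proposition}
\begin{proof}
The maximum of $f$ on the lattices between $p^mL_0$ and $p^{-m}L_0$ is $h_{2m}(x)$. By (\ref{super}) there is a largest such lattice attaining it. This one is stable under $\Z_{p^2}^\times$, so it is a $\Z_{p^2}$-lattice. Lemma \ref{fold}, applied to it, gives $S_m$ and $L_m$. We have $h_1(x_{S_m})\geq f(L_m)-f(S_m)$. Computing $h_2(x_{S_m})$ with the lattices between $pS_m$ and $p^{-1}S_m$, we also get $h_2(x_{S_m})\leq h_{2m+2}(x)-f(S_m)$. Now subtract.
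\end{proof}

\section{The analytic domain $\C$ and the relative compactness of $\D$}

Fix an affine open $U=\Spf A$ of $\wh\M$. Each $x\in X_A$ comes from a map $A\ra O_C$, and so from a $p$-divisible group $H_x$ over $O_C$. Thus $h_m$ and $\delta$ are defined on all of $X_A$.

\begin{proposition}\label{cont}
The functions $h_m$ are continuous on $X_A$ and on $\M$, and $\C$ is a closed analytic domain of $\M$.
\end{proposition}
\begin{proof}
Choose a faithfully flat finite \'etale $A[1/p]$-algebra $B$ over which $H[p^m]$ becomes the constant group $(\Z/p^m)^{2n}$. The multiplicative seminorms on $B$ lying over $X_A$ form a compact space $X_B$, which maps onto $X_A$. Let $(b_i)$ be a finite set of generators of the algebra of $H[p^m]$ as an $A$-module. For a subgroup $E\subset(\Z/p^m)^{2n}$, let $\Delta_{E,j}\in B$ be the minors of size $\#E$ of the matrix $(b_i(e))_{i,\,e\in E}$.

At a point $y\in X_B$, the algebra of the schematic closure $E_y$ of $E$ is the $O_C$-submodule of $C^E$ spanned by the rows of this matrix. Computing its discriminant gives
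\[\deg E_y=\frac{2}{\#E}\min_jv(\Delta_{E,j}(y)),\]
and the $\Delta_{E,j}$ have no common zero. So $h_m$ is continuous on $X_B$, and hence on its quotient $X_A$. It is continuous on $\M$ because $\M$ has a locally finite closed covering by tubes $sp^{-1}(U)$.

Take $m=2$. By the formula, the condition $\delta=0$ defines a finite union of rational domains in the finite \'etale cover of $X_A(r)$ given by $B$. The image of an affinoid under a flat morphism of affinoids is a finite union of affinoid domains \cite[Corollary 5.11]{BL}. So each $\C\cap X_A(r)$ is such a union.
\end{proof}

We now use three standard results on $p$-divisible groups in characteristic $p$.
\begin{itemize}
\item Over any field, a $p$-divisible group has a unique filtration by $p$-divisible subgroups whose successive quotients are isoclinic, with strictly decreasing slopes $\dim/\hgt$ \cite[Corollary 13]{Zi}.
\item Being isoclinic is preserved under specialization \cite[Theorem 2.3.1]{Ka}.
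\item For two isoclinic groups over a reduced henselian local ring, every homomorphism between the special fibers lifts after multiplication by a power of $p$ \cite[Corollary 3.4]{OZ}.
\end{itemize}

\begin{proposition}\label{compact}
There is an $\epsilon>0$ such that $\{x\in sp^{-1}(U)\mid\delta(x)\leq\epsilon\}$ is compact.
\end{proposition}
\begin{proof}
It suffices to show that $\delta$ has no zero on the compact set $\{\max|t_i|=1\}\subset X_A$. Indeed, take $\epsilon>0$ smaller than all values of $\delta$ on this set. Then the compact set $\{\delta\leq\epsilon\}\subset X_A$ is contained in some $X_A(r)$ with $r<1$.

So let $x\in X_A$ satisfy $\delta(x)=0$, and put $\mathfrak p=\{a\in A\mid|a(x)|<1\}$. We must prove that $I\subset\mathfrak p$.

\emph{Step 1: $H$ is isoclinic at $\mathfrak p$.} Otherwise, let $H'$ be the first step of the slope filtration over the residue field of $\mathfrak p$. It is stable under $\Z_{p^2}$. If its height is $2s$, then both components of $\DD(H')$ have rank $s$, and $\dim H'>s$. But $\Lie(H')_0\subset\Lie(H)_0$ has rank at most $1$, and $\Lie(H')_1$ has rank at most $s$. Hence $\dim H'=s+1$ and
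\begin{equation}\label{HN}
\Lie(H')_0=\Lie(H)_0,\qquad\Fil(H')_1=0.
\end{equation}

Suppose that $H'\subset H$ has been lifted, with its action, to $A_{\mathfrak p}/\mathfrak p^e$. Then (\ref{HN}) still holds, by Nakayama's lemma. Evaluate the crystals on the square zero thickening $A_{\mathfrak p}/\mathfrak p^{e+1}$. By (\ref{HN}), the map $\DD(H')_0\ra\Lie(H)_0$ is surjective, and its kernel is a direct summand of $\DD(H')$ lifting $\Fil(H')$. This summand is stable under $\Z_{p^2}$ and maps into $\Fil(H)$. So $H'\ra H$ lifts one step further, and it remains a closed immersion by Nakayama's lemma.

In the limit we get $H'\subset H$ over the completion of $A_{\mathfrak p}$. The map $A\ra O_C$ extends to this completion, since $\mathfrak p$ is finitely generated. The subgroups $H'_x[p^m]\subset H_x$ then give $h_m(x)\geq m(s+1)-ms=m$ for all $m$. This contradicts $\delta(x)=0$, by Lemma \ref{concave}.

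\emph{Step 2: $I\subset\mathfrak p$.} Choose a maximal ideal $\mathfrak m\supset\mathfrak p$. It contains $I$, as $A$ is $I$-adically complete. Let $R$ be the completion of $A/\mathfrak p$ at $\mathfrak m$, modulo its nilradical. The natural map $A\ra R$ has kernel $\mathfrak p$, and $H_R$ is isoclinic by Step 1.

The quasi-isogeny $\rho$ at $\mathfrak m$ therefore lifts to a quasi-isogeny $\rho':\mathbf H_R\ra H_R$ over $\Spec R$. By rigidity, $\rho'$ agrees with the universal $\rho$ over each $R/\mathfrak m^eR$, so it respects the additional structures. Then $(H_R,\iota,\lambda,\rho')$ is a point of $\wh\M$ with values in the \emph{scheme} $\Spec R$. Its closed point lies in $U$, so it is given by a map $A\ra R$ which kills a power of $I$. This map agrees with the natural one modulo each $\mathfrak m^eR$. So the two maps are equal, and $I\subset\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
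Clearly $\M^{ss}\subset\C$, and $\C$ is a closed analytic domain by Proposition \ref{cont}. Cover $\M_\Lam$ by finitely many affine opens. Proposition \ref{compact} gives an $\epsilon>0$ and a compact set $Z_0\subset\M$ with
\begin{equation}\label{Z0}
\D\subset\{x\in sp^{-1}(\M_\Lam)\mid\delta(x)\leq\epsilon\}\subset Z_0.
\end{equation}
So $\D$ is relatively compact.
\end{proof}

\section{Two finiteness properties of the degree on a Hecke orbit}

Following \cite{KR}, put $\V=\Hom_{\Z_{p^2}}(\ov Y_{\ov\F_p},\mathbf H)\otimes\Q$, with the hermitian form given by the polarizations. Then $J^{der}=SU(\V)$. There is an orthogonal basis $u_1,\dots,u_n$ of $\V$, in which $u_1$ is an isogeny of degree $p$ onto the factor $Y$ and the others are the inclusions of the factors $\ov Y$. So the determinant of $\V$ has \emph{odd} valuation, whereas that of a Tate module $V$ has \emph{even} valuation.

For $x\in\M(C)$, we identify $\V_x$ with the space of $u\in\V$ such that $\rho u$ lifts to a quasi-homomorphism $\tilde u:\ov Y\ra H$ over $O_C$. It depends only on the Hecke orbit of $x$.

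For a quasi-homomorphism $w:\Q_p/\Z_p\ra H$ over $O_C/p$, put $\alpha(w)=\DD(w)(1)\in\DD(H)_C$. By Grothendieck-Messing theory, $w$ comes from $V=V_pH$ if and only if $\alpha(w)\in\Fil(H)_C$. On $V$, the map $\alpha$ is the Hodge-Tate map $w\mapsto(w^D)^*(dt/t)$. Let
\[\ell:V\ra\Fil(H)_1\otimes C\simeq C\]
be its component of index $1$, written in an integral basis. It is $\Q_{p^2}$-semilinear. Call a subspace of a hermitian space \emph{coisotropic} if it contains its orthogonal complement.

\begin{lemma}\label{parity}
Let $x\in\M^0(C)$. Neither $\V_x\subset\V$ nor $\ker\ell\subset V$ is coisotropic.
\end{lemma}
\begin{proof}
Let $e$ generate $T_p\ov Y$ over $\Z_{p^2}$. We have $\Fil(\ov Y)=\DD(\ov Y)_0$. The vector $\alpha(e)$ spans this line over $C$, since in characteristic zero the nonzero homomorphism of formal groups $e^D:\ov Y^D\ra\mu_{p^\infty}$ has nonzero derivative. The map $u\mapsto\tilde ue$ is an injection $\V_x\ra\ker\ell$, and it respects the hermitian forms up to a unit.

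It is also surjective. Let $w\in\ker\ell$. Since $(u_1,\dots,u_n)$ is a quasi-isogeny $\ov Y^n\ra\mathbf H$, we can write $\rho^{-1}w=\sum u_iw_i$, with quasi-homomorphisms $w_i:\Q_p/\Z_p\ra\ov Y$ over $O_C/p$. The condition $\ell(w)=0$ says that each $\alpha(w_i)$ has index $0$. So each $w_i$ comes from $V_p\ov Y=\Q_{p^2}e$, and $w=\rho ue$ modulo $p$ for some $u\in\V$. Now $\DD(\rho u)$ sends $\alpha(e)$ to $\alpha(w)\in\Fil(H)_C$. Hence $u\in\V_x$ and $w=\tilde ue$.

A subspace $P$ of a nondegenerate $n$-dimensional hermitian space is coisotropic exactly when its radical has dimension $n-\dim P$. In that case the ambient space is the orthogonal sum of $P/\mathrm{rad}(P)$ and of hyperbolic planes. So if one of our two subspaces were coisotropic, both would be, and the valuations of the determinants of $\V$ and $V$ would have the same parity.
\end{proof}

\begin{proposition}\label{bounded}
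For each $x\in\M^0(C)$, the sequence $h_m(x)$ is bounded.
\end{proposition}
\begin{proof}
Since $h_{2m}(x)=f(L_m)\leq f(S_m)+n$, it suffices to bound $f$ from above on self-dual lattices.

For a $\Z_{p^2}$-linear quasi-isogeny $\phi$ over $O_C$, we have
\[v(\phi|\Lie_1)+v(\phi|\Fil_1)=\tfrac12\hgt\phi.\]
Indeed, by additivity we may assume that $\phi$ is an isogeny whose kernel $E$ is an $\F_{p^2}$-vector space scheme of order $p^2$. By \cite[Th\'eor\`eme 1.4.1]{Ra}, the groups $E$ and $E^D$ have equations $X_{i-1}^p=c_iX_i$ and $X_{i-1}'^{\,p}=c'_iX'_i$, where $X_i$ and $X'_i$ have index $i\in\Z/2$, and $v(c_i)+v(c'_i)=1$. The two terms on the left are $v(c_1)$ and $v(c_1')$.

If $S$ is self-dual, then $\phi_S$ has height $0$. It also respects the polarizations, so $v(\phi_S|\Lie_0)=-v(\phi_S|\Fil_1)$. Hence $f(S)=-2v(\phi_S|\Fil_1)$. For $w\in S=T_pH_S$, the vector $\phi_S(\ell(w))$ is integral, by functoriality of $\alpha$. Therefore
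\begin{equation}\label{HT}
f(S)\leq2v(\ell(w))\qquad\text{for all }w\in S.
\end{equation}

By Lemma \ref{parity}, the space $(\ker\ell)^\perp$ is not totally isotropic. Fix a vector $a$ in it with $(a,a)\neq0$. As $|\ell|$ is a norm on the finite dimensional $\Q_{p^2}$-space $V/\ker\ell$, there is a constant $c>0$ with $|(w,a)|\leq c|\ell(w)|$ for all $w\in V$. Given $S$, choose $k$ such that $p^{-k}a$ is primitive in $S$. Then $|(a,a)|\leq|p^k|^2$, and by self-duality $(w,a)=p^k$ for some $w\in S$. So $|\ell(w)|^2\geq c^{-2}|(a,a)|$, and (\ref{HT}) bounds $f(S)$ independently of $S$.
\end{proof}

The next proposition rests on the fact that a $J$-orbit of periods spans a finite dimensional $\Q_p$-vector space, however large $C$ may be.

\begin{proposition}\label{discrete}
For each $N$ there is an integer $K\geq1$ with the following property. Let $x\in\M(C)$, for any $C$. Consider the lattices $L\subset V$ such that $(H_L,\phi_L\rho g^{-1})$ is $N$-bounded for some $g\in J$. Then the corresponding numbers $f(L)$ lie in at most $K$ classes modulo $\frac12\Z$.
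\end{proposition}
\begin{proof}
For a pair $y$, let $v_y$ be the valuation on $\bigwedge^n\mathbf D_C$ defined by the lattice $\bigwedge^nD_y$. If $y$ is $N$-bounded, then $v_y$ differs by at most $nN$ from the valuation defined by $\bigwedge^n\mathbf D$. For a nonzero decomposable vector $\xi\in\bigwedge^n\mathbf D_C$, put
\[\Sigma(\xi)=\{v_y(\xi)\bmod\Z\mid y\text{ is an $N$-bounded pair with }\textstyle\bigwedge^n\Fil_y=C\xi\}.\]
Then $\Sigma(p\xi)=\Sigma(\xi)$. By Lemma \ref{basic} (1), the size of $\Sigma(\xi)$ is at most the number $K_1$ of subgroups of $(\Z/p^{4N})^{2n}$.

Let $\xi_0$ span $\bigwedge^n\Fil_x$, with $v_x(\xi_0)=0$. If $y=(H_L,\phi_L\rho g^{-1})$, then $g\xi_0$ spans $\bigwedge^n\Fil_y$, and
\[v_y(g\xi_0)=v(\phi_L|\Fil)\equiv-f(L)\pmod{\tfrac12\Z}\]
by (\ref{deff}). It is therefore enough to bound the number of different sets $\Sigma(g\xi_0)$, for $g\in J$.

The map $g\mapsto\bigwedge^ng$ is polynomial on the finite dimensional $\Q_p$-algebra $\End(\mathbf H)\otimes\Q$. So the vectors $g\xi_0$ span a $\Q_p$-space of dimension at most $s$, where $s$ depends only on $n$. The intersection $P$ of this space with $\bigwedge^n\mathbf D$ is a $\Z_p$-lattice in it. We can move each $g\xi_0$ into $P\smallsetminus pP$ by a power of $p$.

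We claim that $\Sigma(\xi)=\Sigma(\xi')$ whenever $\xi,\xi'\in P\smallsetminus pP$ are decomposable and congruent modulo $p^{2nN+2}P$. Let $y$ be $N$-bounded with $\bigwedge^n\Fil_y=C\xi$. Then
\[v_y(\xi'-\xi)\geq nN+2\geq v_y(\xi)+1.\]
So the direct summands of $D_y$ defined by $\xi$ and $\xi'$ have the same Pl\"ucker coordinates modulo $p$, and thus agree modulo $p$. By Grothendieck-Messing theory, the second summand defines another lifting $y'$ of the reduction of $y$ modulo $p$. This $y'$ is $N$-bounded and $D_{y'}=D_y$, since these properties involve only the reduction. Moreover $v_{y'}(\xi')=v_y(\xi)$. Hence $\Sigma(\xi)\subset\Sigma(\xi')$, and the claim follows by symmetry. We may take $K=K_1p^{(2nN+2)s}$.
\end{proof}

\section{The cell decompositions}

\begin{lemma}\label{separate}
Let $Z\subset\M$ be compact. For fixed $T$, only finitely many cosets $g$ satisfy $Z\cap T.g\D\neq\emptyset$. For fixed $g$, only finitely many $T$ do.
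\end{lemma}
\begin{proof}
For the first claim, apply Lemma \ref{basic} (2) to the compact set $T^{-1}.Z$. For the second, use (\ref{Z0}) to choose $N$ such that the points of $Z\cup g\D$ are $N$-bounded. Then $|T|\leq2N$, by Lemma \ref{basic} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Take $\epsilon$ and $Z_0$ as in (\ref{Z0}), and choose $N$ such that the points of $Z_0$ are $N$-bounded. Then every point of $\M^0$ with $\delta\leq\epsilon$ has an $N$-bounded $J$-translate. Let $K$ be the constant of Proposition \ref{discrete} for $N+1$, and put
\[\eta=\min\Big(\epsilon,\frac1{2K}\Big),\qquad\Omega_m=\{x\in\M^0\mid h_{2m+2}(x)-h_{2m}(x)<\eta\}.\]
The sets $\Omega_m$ are open by Proposition \ref{cont}. They increase with $m$ by Lemma \ref{concave}, and they cover $\M^0$ by Proposition \ref{bounded}.

Let $x$ be a $C$-point of $\Omega_m$, and take $S_i\subset L_i$ as in Proposition \ref{chain}. For $i\geq m$ we have $\delta(x_{S_i})<\epsilon$, so $gx_{S_i}$ is $N$-bounded for some $g\in J$. Since $pL_i\subset S_i\subset L_i$, the pair $(H_{L_i},\phi_{L_i}\rho g^{-1})$ is then $(N+1)$-bounded. By Proposition \ref{discrete}, two of the $K+1$ numbers
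\[f(L_i)=h_{2i}(x),\qquad m\leq i\leq m+K,\]
are congruent modulo $\frac12\Z$. They differ by less than $K\eta\leq\frac12$, so they are equal. Thus $h_{2i+2}(x)=h_{2i}(x)$ for some $i<m+K$. This means that $L_i$ maximizes $f$, and $x_{S_i}\in\C^0$ by Proposition \ref{chain}. We have shown that
\[\Omega_m\subset\bigcup_{|T|\leq m+K}T.\C^0.\]

A compact subset of $\M^0$ lies in some $\Omega_m$. A compact subset of any $\M^i$ is carried to a compact subset of $\M^0$ by a single Hecke correspondence. So for each compact $Z\subset\M$ there is an integer $m_Z$ with
\begin{equation}\label{finitecover}
Z\subset\bigcup_{|T|\leq m_Z}T.\C^0.
\end{equation}
This is a finite union. We conclude by (\ref{C0}) and Lemma \ref{separate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shrink}]
Put $\D_T=T.\D\smallsetminus\bigcup_{|T'|<|T|}T'.\C^0$. The set removed is closed and stable under $J^{der}$. Given $x\in\M$, choose $T$ with $x\in T.\C^0$ and $|T|$ minimal. Then $x\in g\D_T$ for some $g$, by (\ref{C0}). By (\ref{finitecover}), a compact set $Z$ can meet $g\D_T$ only if $|T|\leq m_Z$. For each such $T$, Lemma \ref{separate} leaves finitely many $g$. As $\M$ is locally compact, the covering is locally finite.
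\end{proof}

\section{The locus of local finiteness}

As in \cite[Section 10]{Sh}, local finiteness refers to the indexed family of cells. The following counterexample does not depend on Sections 3 to 6.

\begin{proposition}\label{counter}
Let $n\geq3$, and let $x_0\in\M^0$ be the point given by $Y\times\ov Y^{n-1}$ and $\rho=\mathrm{id}$. Let $\D'\subset\M$ be any $\Stab(\Lam)$-stable subset such that the sets $T.g_1^jg\D'$ cover $\M$, where $j=0$ for odd $n$ and $j\in\{0,1\}$ for even $n$. Then $x_0$ belongs to $T.g_1^jg\D'$ for infinitely many triples $(T,j,g)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the special unitary group of the standard hermitian form on $\Q_{p^2}^{n-1}$. This form is isotropic, because $n-1\geq2$ and $-1$ is a norm from $\Q_{p^2}$. So $\Gamma$ is not compact. It acts on $Y\times\ov Y^{n-1}$ by quasi-isogenies \emph{over $W$}, respecting $\iota$ and $\lambda$, and reduction makes it a closed subgroup of $J^{der}$. For $\gamma\in\Gamma$ we have $\gamma x_0=(x_0)_{\gamma L_0}$, which lies in the Hecke orbit of $x_0$.

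Suppose that $x_0\in T.g_1^jg\D'$. Then $\gamma x_0\in T.\gamma g_1^jg\D'$. Hence, for every $\gamma\in\Gamma$, the point $x_0$ lies in a Hecke translate of $g_1^j(g_1^{-j}\gamma g_1^jg)\D'$. As $\Stab(\Lam)$ is compact, the elements $g_1^{-j}\gamma g_1^jg$ of $J^{der}$ represent infinitely many cosets.
\end{proof}

\begin{remark}
The step of \cite{Sh} which fails is Proposition 10.1, according to which the Hecke correspondences of $G^{der}$ preserve the tube of each irreducible component. If this were so for a component through $sp(x_0)$, then all its $\Gamma$-translates would pass through $sp(x_0)$, and there are infinitely many of them.

Nor does it help to discard repetitions among the cells. If $T.g\D$ lies in a given compact subset of $\M^i$, whose points are $N$-bounded, then $a_1+a_n=-i$. Lemma \ref{basic} (1), applied to two opposite lattices of type $T$, gives $a_1-a_n\leq2N$. So, by Lemma \ref{separate}, each set occurs as a cell only finitely often.
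\end{remark}

We recall the period map in coordinates. For $x\in\M(C)$ and $u\in\V$, apply $\DD(\rho u)$ to a fixed generator of $\DD(\ov Y)_0$, and let $\pi_x(u)$ be the image in the line $\Lie(H)_0\otimes C$. By Grothendieck-Messing theory, $\ker\pi_x=\V_x$. The period map
\[\pi:\M\ra\mathbf P^{n-1,an},\qquad x\mapsto[\pi_x(u_1):\dots:\pi_x(u_n)]\]
is \'etale and constant on Hecke orbits \cite[Chapter 5]{RZ}, and $\pi_{gx}=\pi_x\circ g^{-1}$. Put
\[|u|_x=|\pi_x(u)|\big/\max_i|\pi_x(u_i)|.\]
This is continuous in $x$ and uniformly Lipschitz in $u$, hence continuous on $\M\times\V$.

\begin{proof}[Proof of Theorem \ref{main} (3)]
The isotropic vectors of sup norm $1$ in $\V$ form a compact set, so $\M^{ani}$ is open. It is dense, because $\pi$ is open and the points of $\mathbf P^{n-1,an}$ with $\Q_{p^2}$-linearly independent coordinates are dense. For $n\leq2$ the space $\V$ is anisotropic, so $\M^{ani}=\M$. For $n\geq3$ the space $\V_{x_0}$ contains the hyperbolic plane spanned by $u_2$ and $u_3$, so $x_0\notin\M^{ani}$. Since $\M^{ani}$ is $J$-stable and $T.g_1g\D=g_1(T.g\D)$, it remains to treat the cells $T.g\D$.

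\emph{Points of $\M^{ani}$.} Suppose that a compact set $Z\subset\M^{ani}$ meets infinitely many cells. By Lemma \ref{separate}, there are $\sigma_i\in SU(\V)$ tending to infinity, $y_i\in\D$ and $z_i\in Z$, such that $z_i$ is in the Hecke orbit of $\sigma_iy_i$. Choose integers $k_i\ra\infty$ such that $\gamma_i=p^{k_i}\sigma_i$ has norm $1$ in $\End(\V)$. Passing to a subnet, we may assume that $\gamma_i\ra\gamma\neq0$, that $z_i\ra z\in Z$, and, by part (1), that $y_i\ra y\in\M^0$.

The adjoint of $\gamma$ satisfies $\gamma^*\gamma=\gamma\gamma^*=\lim p^{2k_i}=0$. The forms $\pi_{z_i}\circ\gamma_i$ and $\pi_{y_i}$ are proportional, so in the limit
\[|\gamma u|_z=c\,|u|_y\quad\text{for all }u\in\V,\qquad\text{where }c=\max_j|\gamma u_j|_z.\]
The image of $\gamma$ is nonzero and totally isotropic, and $z\in\M^{ani}$. So $c\neq0$, and $\ker\gamma\subset\V_y$. But $(\ker\gamma)^\perp=\mathrm{im}\,\gamma^*\subset\ker\gamma$. Thus $\V_y$ is coisotropic, contrary to Lemma \ref{parity}.

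\emph{The other points.} Let $x\in\M(C)$, and let $u\in\V_x$ be nonzero and isotropic. It suffices to show that $x_S\in\C^0$ for infinitely many lattices $S$, for then $x\in T.\C^0$ for infinitely many $T$. This depends only on the Hecke orbit, so we may assume that $x\in\M^0(C)$. The vectors $w_k=p^{-k}\tilde ue\in V$ are nonzero and isotropic.

If a $\Z_{p^2}$-lattice $M$ maximizes $f$, then so does $M+\Z_{p^2}w_k$ for every $k\in\Z$. To see this, rescale $u$ so that $w_0$ is primitive in $M$; only $k>0$ matters. Then $\phi_M\tilde u:\ov Y\ra H_M$ is a homomorphism, being integral on Tate modules. It maps $\ov Y[p^k]$ to $\ker(H_M\ra H_{M+\Z_{p^2}w_k})$, isomorphically on generic fibers. So this kernel has height $2k$ and degree at least $k$, as required.

In Section 6 we found a $\Z_{p^2}$-lattice $L$ maximizing $f$. Replacing it by $L\cap L^\vee$, we may assume that $L\subset L^\vee$. By the last paragraph and duality, the lattice
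\[(L^\vee+\Z_{p^2}w_k)^\vee+\Z_{p^2}w_k=\{a\in L\mid(a,w_k)\in\Z_{p^2}\}+\Z_{p^2}w_k\]
maximizes $f$. It is contained in its dual, because $w_k$ is isotropic. Lemma \ref{fold} now gives a self-dual lattice $S$ containing $w_k$, with $x_S\in\C^0$. As $k\ra\infty$, infinitely many different $S$ occur.
\end{proof}

\end{document}
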